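\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sD}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf The volume tail of critical long-range percolation\\ at the upper critical dimension: A short proof}
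\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider long-range percolation on $\Z^d$ with edge weights decaying like $\|x-y\|^{-d-\alpha}$, and let $K$ be the cluster of the origin. Hutchcroft proved that if $d=3\alpha<6$ then
\[
\P_{\beta_c}(|K|\geq n)\sim \mathrm{const.}\,\frac{(\log n)^{1/4}}{\sqrt n}.
\]
We give a short, self-contained proof of this theorem, with the same explicit constant and under a slightly weaker assumption on the weights. From percolation theory we use only sharpness of the phase transition, Russo's formula, and the Harris, BK--Reimer and tree-graph inequalities. In particular, we need no a priori bound on the two-point function, no superprocess limit, and no pointwise three-point estimate. The main new ingredients are a barrier argument for the susceptibility and a fourth moment bound for sums over clusters.
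\end{abstract}

\section{Introduction}

\textbf{Logarithmic corrections in percolation.}
In high dimensions, the probability that a critical percolation cluster has at least $n$ vertices is of order $n^{-1/2}$, as for a critical branching process. At the upper critical dimension this law should acquire a logarithmic factor, which for nearest-neighbour percolation on $\Z^6$ was predicted in \cite{EGG} to be $(\log n)^{2/7}$. Hutchcroft determined the corresponding factor for two long-range models, first on the hierarchical lattice \cite{Hhier} and then on $\Z^d$ \cite{HIII}. In both cases it is $(\log n)^{1/4}$.

The proof on $\Z^d$ is long. It first establishes a marginal triviality statement, the \emph{hydrodynamic condition}, using the two-point bound of \cite{Htwo}, the universal tightness theorem of \cite{Hpower}, the OSSS and Gladkov inequalities, and methods from \cite{HII}. It then invokes the superprocess limit and Tauberian theory of \cite{HI}, and finishes with a second-order computation that rests on estimates for three-point functions and chemical distances. The purpose of this paper is to reach the same theorem without these intermediate results.

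\subsection{Definition of the model and statement of main results}

Let $\|\cdot\|$ be a norm on $\R^d$ with unit ball $B$, and write $B_r(x)=\{y\in\Z^d:\|y-x\|\le r\}$ and $B_r=B_r(0)$. Let $J:(0,\infty)\to(0,\infty)$ be decreasing and differentiable and tend to zero at infinity. Under $\P_\beta$, distinct points $x,y\in\Z^d$ are joined by an open edge with probability $1-e^{-\beta J(\|x-y\|)}$, independently for different pairs. We write $K_x$ for the cluster of $x$, put $K=K_0$, and let $\beta_c$ be the threshold for the existence of an infinite cluster. We assume that
\begin{equation}\label{eq:assumption}
B\text{ has Lebesgue measure }1\qquad\text{and}\qquad |J'(r)|\sim r^{-d-\alpha-1}\text{ as }r\to\infty.
\end{equation}
Other constants can be reduced to these by rescaling the norm and $\beta$. In \cite{HIII} the relative error in \eqref{eq:assumption} is also required to be integrable against $dr/r$, which we will not need.

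\medskip\noindent\textbf{Asymptotic notation.}
The symbols $\preceq$, $\succeq$, $\asymp$ and $O(\cdot)$ hide positive constants that may depend on the model and on the orders of any moments involved. Error terms may have either sign, and $f\sim g$ means that $f/g\to1$.

\medskip\noindent\textbf{Main results.}
For $\alpha<2$ define
\begin{equation}\label{eq:psi}
\psi(\xi)=\alpha\int_0^1\Bigl(1-\int_B\cos(\rho\,\xi\cdot x)\,dx\Bigr)\rho^{-\alpha-1}\,d\rho,\qquad \xi\in\R^d.
\end{equation}
Let $\kappa$ be the probability measure with characteristic function $1/(1+\psi)$, and put $I=\kappa^{*4}(B)$. We check in Lemma~\ref{lem:kappa} that $\kappa$ exists and that $I>0$.

\begin{theorem}[The volume tail]\label{thm:main}
If $d=3\alpha<6$ then
\[
\P_{\beta_c}(|K|\ge n)\sim\sqrt{\frac2\pi}\left(\frac{6I\alpha^3}{\beta_c^3}\right)^{1/4}\frac{(\log n)^{1/4}}{\sqrt n}\qquad\text{as }n\to\infty.
\]
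\end{theorem}

This is the main theorem of \cite{HIII}, with the constant computed in \cite[Section III.6.1]{HIII}. As in that paper, we deduce it from a statement about the measure $\P_{\beta,r}$ obtained by replacing $J$ with the \textbf{cut-off kernel} $J_r=(J-J(r))_+$.

\begin{theorem}[The first two moments]\label{thm:moments}
If $d=3\alpha<6$ then, as $r\to\infty$,
\[
\E_{\beta_c,r}|K|\sim\frac{\alpha}{\beta_c}r^\alpha\qquad\text{and}\qquad \E_{\beta_c,r}|K|^2\sim\frac{\alpha}{\beta_c}\cdot\frac{r^{3\alpha}}{\sqrt{12\beta_cI\log r}}.
\]
\end{theorem}

\begin{remark}
Markov's inequality gives $\P_{\beta_c,r}(\max_x|K_x\cap B_r|\ge n)\le |B_r|n^{-3}\E_{\beta_c,r}|K|^2$. The hydrodynamic condition for $d=3\alpha<6$, that this maximum is typically $o(r^{2\alpha})$, is therefore a consequence of Theorem~\ref{thm:moments}. We do not reprove the superprocess limit or the pointwise two- and three-point estimates of \cite{HIII}, and we do not treat $d=3\alpha\ge6$.
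\end{remark}

\subsection{About the proof}

We follow the \textbf{vertex factor} $V=\E|K|^2/(\E|K|)^3$ as the cut-off is removed. There are three steps.

\medskip\noindent\textbf{Marginal triviality.}
Section~\ref{sec:trivial} shows that $V\to0$. Long edges increase the susceptibility efficiently when $V$ is small, and raising $\beta$ does so when $V$ is not small. If we increase $r$ and $\beta$ together, one of the two mechanisms is always at work, and this gives an upper bound on the susceptibility at every scale. We then show that either $V\to0$ or the critical volume tail obeys the mean-field bound. The second alternative is excluded because two large neighbouring clusters would have too many opportunities to merge.

\medskip\noindent\textbf{The logarithmic correction.}
Section~\ref{sec:log} computes the derivative of $V$ to leading order. The difficulty is to show that the interaction between three clusters is the sum of the pair interactions, up to a negligible error. We deduce this from a fourth moment bound for sums over clusters, Lemma~\ref{lem:concentration}, whose proof takes a few lines.

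\medskip\noindent\textbf{The volume tail.}
Section~\ref{sec:tail} follows the Laplace transform of $|K|$ along one characteristic of the Burgers equation and applies Karamata's theorem. Only the asymptotics of two moments and an upper bound on the third are used.

\medskip\noindent\textbf{Relation to earlier work.}
The framework is Hutchcroft's \cite{Hhier,HI,HIII}. From these papers we take the cut-off flow, the vertex factor, the idea of varying $\beta$ with $r$, and the plan of contradicting mean-field behaviour by gluing clusters on many scales. The inequalities of Section~\ref{sec:prelim} are versions of inequalities found there, and Lemma~\ref{lem:thin} is a streamlined form of the argument of \cite[Section III.4]{HIII}. The functions $\sD_1,\sD_2$ of Section~\ref{sec:log}, their differential equations and their limits come from \cite[Section III.6]{HIII}. We prove everything we use from these papers.

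What is different here is Lemmas~\ref{lem:barrier}, \ref{lem:growth} and \ref{lem:notMF}, which replace \cite[Section III.3]{HIII}, the first moment form of the gluing argument, the treatment of three clusters, and the Tauberian step. Lemma~\ref{lem:concentration} is an instance of concentration by size-biased coupling \cite{GG} and is close in spirit to Janson's inequality \cite{Janson}. The Burgers equation is classical for multiplicative coalescence \cite{Aldous}, and related differential inequalities for percolation appear in \cite{AB}.

\section{The flow and its basic inequalities}\label{sec:prelim}

In this section we set up the flow and collect the inequalities used later. We assume from now on that $d=3\alpha<6$.

\subsection{Standard tools}

We have $0<\beta_c<\infty$ (see \cite{NS} for $d=1$), $\E_\beta|K|<\infty$ for $\beta<\beta_c$ \cite{AB,DCT}, and $\E_{\beta_c}|K|=\infty$ \cite{AN}. Increasing functions of the configuration are positively correlated, by Harris' inequality. The BK--Reimer inequality \cite{BK,Reimer} states that $\P(\mathscr A\circ\mathscr B)\le\P(\mathscr A)\P(\mathscr B)$, where $\mathscr A\circ\mathscr B$ is the event that $\mathscr A$ and $\mathscr B$ are witnessed by disjoint finite sets of edges. See \cite{Grimmett} for background.

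For a translation-invariant kernel and integers $p\ge1$ we write
\[
\chi_p=\E|K|^p,\qquad \tau_p(x)=\E\bigl[|K|^{p-1};x\in K\bigr],\qquad \chi^{(m)}=\E\min\{|K|,m\},
\]
and put $\chi=\chi_1$ and $\tau=\tau_1$. The tree-graph inequality \cite{AN} states that $\chi_p\le(2p-3)!!\,\chi^{2p-1}$. Its proof finds, for any $p+1$ connected points, one of $(2p-3)!!$ trivalent trees realised by edge-disjoint open paths. Before applying the BK inequality we may replace three paths meeting at a vertex by the single event that their outer endpoints are connected, which sums to $\chi_2$. A tree with four leaves consists of one such tripod and two edges, and a tree with five leaves consists of two tripods and one edge. Thus, as observed in \cite{HI},
\begin{equation}\label{eq:tree}
\chi_2\le\chi^3,\qquad\chi_3\le3\chi_2\chi^2,\qquad\chi_4\le15\chi_2^2\chi.
\end{equation}

For $W\subseteq\Z^d$ let $K_y^W$ be the cluster of $y$ after the vertices of $W$ are deleted, which is empty if $y\in W$. Given $K_x=W$, the clusters other than $K_x$ are distributed as those of percolation on $\Z^d\setminus W$. We refer to this as the \textbf{Markov property}. If $f$ and $g$ are non-negative increasing functions of a cluster, then the Markov property and Harris' inequality give the two halves of
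\begin{equation}\label{eq:pair}
0\le\E f(K_x)\,\E g(K_y)-\E[f(K_x)g(K_y);x\nconn y]\le\E[f(K_x)g(K_y);x\conn y].
\end{equation}

\subsection{The flow}

It is convenient to measure time by the total weight that the cut-off removes. For large $t$ define $r=r(t)$ by
\[
e^{-t}=\beta_c\sum_{x\ne0}(J-J_r)(\|x\|)=\beta_c\int_r^\infty|J'(s)|(|B_s|-1)\,ds.
\]
Let $\cJ_t(x)=\beta_cJ_{r(t)}(\|x\|)\one(x\neq0)$, allowing $t=\infty$, and let $\nu=\nu_t$ be the uniform probability measure on $B_{r(t)}\setminus\{0\}$. Then
\begin{equation}\label{eq:time}
\partial_t\cJ_t=e^{-t}\nu_t,\qquad r^\alpha\sim\frac{\beta_c}{\alpha}e^t,\qquad \|\nu_t\|_\infty\sim\Bigl(\frac{\alpha}{\beta_c}\Bigr)^3e^{-3t}.
\end{equation}
The last relation is where $d=3\alpha$ enters.

We work with the kernels $b\cJ_t$ for $1/2\le b\le1$, and regard $\chi$, $\tau$, and so on as functions of $(b,t)$. For $t<\infty$ such a kernel has finite range and is dominated by $\beta J$ for some $\beta<\beta_c$, so all moments are finite. The expectations we consider are then continuous and piecewise continuously differentiable, and Russo's formula applies: the derivative of $\E\Phi(\omega)$ is the sum over edges $e$ of $\E[\Phi(\omega\cup\{e\})-\Phi(\omega)]$ times the derivative of the weight of $e$. Using translation invariance to move the origin to an endpoint of the new edge, we get
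\begin{equation}\label{eq:russo}
\partial_t\chi=be^{-t}\sum_y\nu(y)F(y),\qquad\partial_b\chi=\sum_y\cJ_t(y)F(y),\qquad F(y):=\E\bigl[|K||K_y|;0\nconn y\bigr].
\end{equation}
By \eqref{eq:pair} we have $0\le\chi^2-F(y)\le\tau_3(y)$. Define
\[
u=e^{-t}\chi,\qquad V=\frac{\chi_2}{\chi^3},\qquad U=\frac{\partial_b\chi}{\chi^2},\qquad \eps=\|\cJ_\infty-b\cJ_t\|_1=e^{-t}+(1-b)\|\cJ_t\|_1.
\]
Since $F\le\chi^2$ we have $-\partial_b(1/\chi)\le\|\cJ_t\|_1$ and $-\partial_t(1/\chi)\le e^{-t}$. Integrating first in $b$ and then in $t$, up to the point $(1,\infty)$ where $\chi=\infty$, gives
\begin{equation}\label{eq:lower}
\chi\ge1/\eps.
\end{equation}

\subsection{Relations between $U$ and $V$}

The next lemma shows that $U$ is small exactly when $V$ is. Its first inequality is a form of an inequality obtained from the OSSS inequality in \cite{Hosss,Hhier}. The second is due to Durrett and Nguyen \cite{DN}, and the third is its truncated version from \cite[Section III.2.1]{HIII}.

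\begin{lemma}\label{lem:UV}
For $t<\infty$ and integers $m\ge1$,
\[
V\le U+\frac1\chi,\qquad U\preceq\sqrt V,\qquad\text{and}\qquad\partial_b\log\chi^{(m)}\preceq\sqrt m.
\]
\end{lemma}

\begin{proof}
Explore $K$ one edge at a time. Let the $n$th edge queried have weight $bj_n$, probability $p_n=1-e^{-bj_n}$, and state $\omega_n\in\{0,1\}$. The $b$-derivative of the logarithm of the probability of the observed history is the martingale $Z=\sum_n(j_n/p_n)(\omega_n-p_n)$. Its increments have conditional variance $j_n^2/(e^{bj_n}-1)\le2j_n$. Stop when the cluster is exhausted or $m$ vertices have been found. Then $\E Z^2\le2\|\cJ_\infty\|_1\chi^{(m)}$, so that
\[
\partial_b\chi^{(m)}=\E\bigl[\min\{|K|,m\}Z\bigr]\preceq\sqrt{\chi^{(m)}\,\E\min\{|K|,m\}^2}.
\]
This gives the third inequality, and taking $m=\infty$ gives the second.

Now explore the whole cluster and write the Doob martingale of $|K|$ as $|K|-\chi=\sum_n(\omega_n-p_n)\nabla_n$. Here $\nabla_n$ is the conditional expected gain in $|K|$ from opening the $n$th edge. The vertices gained are joined to an endpoint of this edge by unqueried edges, so $0\le\nabla_n\le\chi$. Since $p_n\le j_n$,
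\[
\chi_2-\chi^2=\E\sum_np_n(1-p_n)\nabla_n^2\le\chi\,\E\sum_nj_n(1-p_n)\nabla_n=\chi\,\E[|K|Z]=\chi\,\partial_b\chi.\qedhere
\]
\end{proof}

Once $U$ is small it stays small, provided that $\eps\chi$ is bounded at the starting point.

\begin{lemma}\label{lem:stability}
If $b\le b'\le1$ and $t\le t'<\infty$ then $U(b',t')\le4(\eps\chi)^2(U+e^{-t})$, where the right side is evaluated at $(b,t)$.
\end{lemma}

\begin{proof}
Use primes for quantities at $(b',t')$, and obtain the larger configuration from the smaller one by sprinkling independent edges. Condition on $K$ and $K_y$, and suppose that $v\in K'$, $w\in K_y'$ and $K'\neq K_y'$. Then $K\neq K_y$. Either $v\in K$, or a sprinkled edge leads from $K$ to a vertex that is joined to $v$ off $K\cup K_y$. The same holds for $w$ and $K_y$, and the witnesses for $v$ and $w$ are disjoint. The sprinkled edges at a vertex have total weight at most $\eps$, so the BK inequality gives $F'(y)\le(1+\eps\chi')^2F(y)$. By \eqref{eq:lower} this is at most $4(\eps\chi')^2F(y)$. Now sum against $\cJ_{t'}$, using $\|\cJ_{t'}-\cJ_t\|_1\le e^{-t}$ and $F\le\chi^2$.
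\end{proof}

\section{Marginal triviality}\label{sec:trivial}

The goal of this section is the following proposition. We write $|x|$ for the Euclidean norm of a point $x$.

\begin{prop}\label{prop:trivial}
At $b=1$ we have $u\to1$ and $V\to0$ as $t\to\infty$, and $\sum_x|x|^2\tau(x)\preceq r^2e^t$.
\end{prop}

The proof turns on whether there is a constant $A$ such that the mean-field bound
\begin{equation}\label{MF}\tag{MF}
\E_{\beta_c}\min\{|K|,m\}\le A\sqrt m\qquad\text{for every }m>0
\end{equation}
holds. We show in Section~\ref{sec:fails} that $V\to0$ if \eqref{MF} fails, and in Section~\ref{sec:contradiction} that it does fail. For $\lambda\ge0$, the \textbf{$\lambda$-curve} is the curve $t\mapsto(1-\lambda e^{-t},t)$, defined for large $t$. On it we have $\eps\le(1+\lambda\|\cJ_\infty\|_1)e^{-t}$. A dot denotes the total derivative in $t$ along the curve under discussion.

\subsection{Three differential inequalities}

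\begin{lemma}[Barrier]\label{lem:barrier}
\leavevmode
\begin{enumerate}
\item There is $\Lambda>0$ such that $u\le2$ on the $\Lambda$-curve for all large $t$.
\item If $V\to0$ as $(b,t)\to(1,\infty)$, then $u(1,t)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tree} and \eqref{eq:time} we have $\sum_y\nu(y)(\chi^2-F(y))\le\|\nu\|_\infty\chi_3\le Cu^3V\chi^2$. Along any curve of the form $b=b_\infty-\lambda e^{-t}$, \eqref{eq:russo} therefore gives
\begin{equation}\label{eq:barrier}
\dot u/u\ge bu(1-Cu^3V)_++\lambda uU-1.
\end{equation}
Suppose that $\lambda$ and $u_0$ are such that the right side is positive whenever $u\in[u_0,u_0+1]$ and $(b,t)$ is close enough to $(1,\infty)$. We claim that $u\le u_0$ on the $\lambda$-curve for all large $t$. If $u>u_0$ at some large time, then by continuity the same is true at that time on a curve with $b_\infty$ slightly smaller than $1$. On that curve $u$ can never fall below $u_0$ again. Hence $\chi(b_\infty,\infty)=\infty$, which is impossible since $b_\infty<1$.

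For the first assertion take $u_0=2$ and $b\geq 3/4$. There is $v_0>0$ such that the first term of \eqref{eq:barrier} exceeds $1$ when $V\le v_0$. When $V>v_0$ and $t$ is large, Lemma~\ref{lem:UV} gives $U\ge v_0/2$, and the second term exceeds $1$ if $\lambda=\Lambda:=2/v_0$. For the second assertion take $\lambda=0$ and any $u_0>1$, and use \eqref{eq:lower} for the lower bound.
\end{proof}

The second inequality says that $u$ is driven upwards if enough of the cluster is insensitive to the presence of other clusters. Let $N$ be an increasing function of the cluster of the origin with $0\le N\le|K|$, let $N_y$ be the same function of the cluster of $y$, translated to the origin, and put
\[
\Delta(N)=e^{-2t}\sum_y\nu(y)\Bigl(\chi\,\E N-\E\bigl[|K|N_y;0\nconn y\bigr]\Bigr).
\]

\begin{lemma}[Growth]\label{lem:growth}
At any point of a $\lambda$-curve where $\E N\ge ae^t\geq 0$, we have
\[
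\dot u\ge b\bigl(2au-a^2-2\Delta(N)\bigr)-u.
\]
\end{lemma}

\begin{proof}
We have $|K||K_y|\ge|K|N_y+N|K_y|-NN_y$. By symmetry and \eqref{eq:pair},
\[
\sum_y\nu(y)F(y)\ge2\chi\,\E N-(\E N)^2-2e^{2t}\Delta(N).
\]
The function $x\mapsto2\chi x-x^2$ is increasing on $[0,\chi]$, so we may replace $\E N$ by $ae^t$. Now apply \eqref{eq:russo} and discard the contribution from the increase of $b$.
\end{proof}

The third inequality is the reason for the hypothesis $\alpha<2$.

\begin{lemma}[Displacement]\label{lem:displacement}
If $u(1,t)\to1$, then $\Xi:=\sum_x|x|^2\tau(x)\preceq r^2e^t$ at $b=1$.
\end{lemma}

\begin{proof}
Russo's formula and \eqref{eq:pair} give $\dot\tau\le e^{-t}\,\tau*\nu*\tau$. Since $\tau$ and $\nu$ are even, it follows that $\dot\Xi\le(2+o(1))\Xi+O(r^2e^t)$. The claim follows because $r^2e^t\asymp e^{(1+2/\alpha)t}$ and $1+2/\alpha>2$.
\end{proof}

\subsection{If the mean-field bound fails}\label{sec:fails}

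\begin{lemma}\label{lem:notMF}
If \eqref{MF} fails for every $A$, then $V\to0$ as $(b,t)\to(1,\infty)$.
\end{lemma}

\begin{proof}
Take a sequence of integers $m$ along which $A_m=\chi^{(m)}(1,\infty)/\sqrt m\to\infty$. Consider the window of times
\[
A_m^{1/3}\sqrt m\le e^t\le A_m^{2/3}\sqrt m,
\]
whose length tends to infinity. All $o(1)$ terms below are uniform over this window.

Attaching $K_y$ to $K$ increases $\min\{|K|,m\}$ by at most $\one(|K|<m)\min\{|K_y|,m\}$. Hence $\partial_t\chi^{(m)}\le e^{-t}(\chi^{(m)})^2$, and integrating gives
\[
\frac{1}{\chi^{(m)}(1,t)}\le \frac{1}{A_m\sqrt m}+e^{-t}=(1+o(1))e^{-t}.
\]
Since $e^{-t}\sqrt m=o(1)$, the third inequality of Lemma~\ref{lem:UV} shows that $\chi^{(m)}\ge(1-o(1))e^t$ also on the $\Lambda$-curve of Lemma~\ref{lem:barrier}. We work on this curve, where $u\le 2$.

For $N=\min\{|K|,m\}$, \eqref{eq:pair} gives $\Delta(N)\le e^{-2t}\|\nu\|_\infty m\chi_2\preceq me^{-2t}=o(1)$. Lemma~\ref{lem:growth} therefore yields $\dot u\ge u-1-o(1)$ throughout the window. As $u\le2$ at its end, we must have $u\le1+o(1)$ at its beginning. At that time $\E[|K|;|K|>2m]\le2(\chi-\chi^{(m)})=o(e^t)$, and so
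\[
\chi_2\le2m\chi+\sqrt{\E[|K|;|K|>2m]\,\chi_3}=o(e^{3t})
\]
by Cauchy--Schwarz and \eqref{eq:tree}. Thus $V\to0$, and hence $U\to0$, along a sequence of points of the $\Lambda$-curve. At these points $b<1$ and $\eps\chi=O(1)$, so Lemma~\ref{lem:stability} shows that $U\to0$ as $(b,t)\to(1,\infty)$. Finally $V\le U+\eps$ by Lemma~\ref{lem:UV} and \eqref{eq:lower}.
\end{proof}

\subsection{The mean-field bound leads to a contradiction}\label{sec:contradiction}

\begin{prop}\label{prop:noMF}
There is no constant $A$ for which \eqref{MF} holds.
\end{prop}

\textbf{We assume \eqref{MF} throughout this subsection}, and allow constants to depend on $A$. By Markov's inequality, clusters of size greater than $2\chi_2/\chi$ contribute at most half of $\chi$. Hence $\chi\le2A\sqrt{2\chi_2/\chi}$, that is, $V\ge1/(8A^2)$. By Lemma~\ref{lem:UV}, $U\ge1/(16A^2)$ whenever $\chi\ge16A^2$. Integrating $-\partial_b(1/\chi)=U$ from $b$ to $1$ gives $\chi\le16A^2/(1-b)$. In particular,
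\begin{equation}\label{eq:bounded}
u\text{ and }\eps\chi\text{ are bounded on the $\lambda$-curve for each }\lambda>0.
\end{equation}

Fix $\lambda\ge0$ and write $\chi(t)$, $\eps(t)$, $\tau^t$ for the values on the $\lambda$-curve. We couple the models on this curve by letting parallel edges arrive between each pair of vertices as a Poisson process, starting from a configuration at some large time $t_0$. Each edge is labelled by its arrival time, and $K_x^t$ is the cluster of $x$ at time $t$. Any finite set of times divides the edges into independent Bernoulli layers, to which the BK--Reimer inequality applies.

Since $U$ is bounded below for large times and $F\le\chi^2$, there are $y\neq 0$, $q>0$, and an unbounded set $\mathscr T$ of times at which $F(y)\ge q\chi^2$. For $T\in\mathscr T$ define a measure on labelled configurations with two marked vertices $v,w$ by
\[
\Q_T(\mathscr A)=\frac1{\chi(T)^2}\,\E\Bigl[\one(y\notin K^T)\sum_{v\in K^T}\sum_{w\in K_y^T}\one_{\mathscr A}\Bigr].
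\]
Its total mass is at least $q$. If $\mathscr A$ depends only on $v$ and the labelled cluster $K^T$, then the Markov property gives
\begin{equation}\label{eq:marginal}
\Q_T(\mathscr A)\le\frac1{\chi(T)}\,\E\sum_{v\in K^T}\one_{\mathscr A},
\end{equation}
and the same holds with $(y,w)$ in place of $(0,v)$.

Given $L\geq 1$ and $\eta>0$, call $x$ \textbf{heavy} at time $t$ if $|K_x^t\cap B_{Lr(t)}(x)|>\eta e^{2t}$, and \textbf{light} otherwise. Let $\mathscr H_t$ be the event that $0$ and $y$ are both heavy at time $t$. Two heavy clusters have a good chance to merge, so under $\Q_T$ this event cannot happen often.

\begin{lemma}[Gluing]\label{lem:gluing}
There is $C=C(L,\eta)$ such that if $t_1,\dots,t_n$ are large times with $t_{i+1}\ge t_i+1$, then $\sum_{i=1}^n\Q_T(\mathscr H_{t_i})\le C$ for all large $T\in\mathscr T$.
\end{lemma}

\begin{proof}
Fix $v$ and $w$, and take a configuration with $v\in K^T$, $w\in K^T_y$ and $y\notin K^T$. Add an edge with label $s\in(t_0,T]$ between $K^s$ and $K_y^s$. In the new configuration $\{0\conn v\}\circ\{y\conn w\}$ holds at time $T$, and the added edge can be recognised as the one whose arrival first connects $0$ to $y$. The Mecke formula \cite[Theorem 4.1]{LP} states that $\E\sum_{e\in\Pi}f(e,\Pi)=\int\E f(e,\Pi\cup\{e\})\,\pi(de)$ for a Poisson process $\Pi$ with intensity $\pi$ and $f\geq 0$. Our edges arrive at rate at least $\frac12e^{-s}\nu_s$, so this formula and the BK inequality give
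\[
\E\Bigl[\one(v\in K^T,\,w\in K_y^T,\,y\notin K^T)\int_{t_0}^T\tfrac12e^{-s}\sum_{z\in K^s,\,z'\in K_y^s}\nu_s(z'-z)\,ds\Bigr]\le\tau^T(v)\,\tau^T(w-y).
\]
Summing over $v$ and $w$ shows that the time integral has $\Q_T$-integral at most $1$.

Choose $S=S(L)$ so that $r(t+S)\ge3Lr(t)$ for all large $t$. Suppose that $r(t)\ge\|y\|$, that $\mathscr H_t$ holds, and that $y\notin K^T$. For $s\in[t+S,t+S+1]$ the integrand is then at least $\frac12e^{-s}\eta^2e^{4t}\|\nu_s\|_\infty$, which is bounded below by \eqref{eq:time}. The intervals associated with $t_1,\dots,t_n$ do not overlap, and the lemma follows.
\end{proof}

We now use this lemma to produce a function $N$ for Lemma~\ref{lem:growth}. Let $\mu_t$ be the symmetric probability measure $\tau_2/\chi_2$ at time $t$. Given $\delta>0$, let $N=N^t$ be the number of vertices joined to the origin at time $t$ by an open self-avoiding path $\gamma$ with
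\begin{equation}\label{eq:N}
\sum_{z\in\gamma}\mu_t\bigl(B_{r(t)}(z)\bigr)\le\delta e^t.
\end{equation}
This is an increasing function of the cluster. Condition \eqref{eq:N} is designed to make $\gamma$ unlikely to be hit by an independent size-biased cluster.

\begin{lemma}[Thin paths]\label{lem:thin}
For every $\lambda>0$ and $\delta>0$ we have $\liminf_{t\to\infty}\eps(t)\,\E N^t\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\eps(t)\E N^t\le\rho$ on an unbounded set of times, where $0<\rho<1$. We will contradict Lemma~\ref{lem:gluing}. For a labelled self-avoiding path $\gamma$ starting at $x$, let $\gamma^t$ be its longest initial segment with labels at most $t$. Call $\gamma$ \textbf{thin} at time $t$ if
\[
\sum_{z\in\gamma^t}\mu_t\bigl(B_{2r(t)}(z-x)\bigr)\le\delta e^t.
\]

\emph{Step 1: few paths are thin at many times.} Let $k$ be a large integer. By \eqref{eq:bounded} we can choose times $t_1<t_2<\cdots$ from our unbounded set, at least $1$ apart, such that whenever $t<t'$ are two of them,
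\begin{equation}\label{eq:sparse}
\eps(t')\chi(t)+\eps(t')\chi(t')\sum_{\|z\|>r(t')}(\tau^t*\cJ_\infty)(z)\le\rho^k.
\end{equation}
Let $s_1<\dots<s_k$ be any $k$ of these times. Let $a_j/\eps(s_j)$ be the expected number of vertices joined to $0$ at time $s_j$ by a path that is thin at $s_1,\dots,s_j$.

Consider a path counted at time $s_{j+1}$. Either all its labels are at most $s_j$, or it splits into a path counted at time $s_j$, an edge $(z,z')$ with label larger than $s_j$, and a final segment starting at $z'$. If $\|z'\|\le r(s_{j+1})$, then the final segment, translated to start at the origin, satisfies \eqref{eq:N} at time $s_{j+1}$. The edges at $z$ with label larger than $s_j$ have total weight $\eps(s_j)$, so by the BK inequality this case contributes at most $\rho a_j$ to $a_{j+1}$. The other two cases contribute at most the two terms of \eqref{eq:sparse}. Thus $a_{j+1}\le\rho a_j+\rho^k$, while $a_1$ is bounded by \eqref{eq:bounded}. Splitting once more at the first label larger than $s_k$ and using \eqref{eq:lower}, we obtain for $T\ge s_k$ that
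\begin{equation}\label{eq:thinbound}
\begin{split}
&\E\,\#\{v:\ v\text{ is joined to $0$ at time $T$ by a path thin at }s_1,\dots,s_k\}\\
&\hspace{5cm}\le\frac{a_k}{\eps(s_k)}\bigl(1+\eps(s_k)\chi(T)\bigr)\le Ck\rho^k\chi(T),
\end{split}
\end{equation}
where $C$ does not depend on $k$ or on the times.

\emph{Step 2: there is a time at which neither path is thin.} Let $\gamma_v$ be a self-avoiding path from $0$ to $v$, chosen as a function of $v$ and the labelled cluster $K^T$. Choose $\gamma_w$ from $y$ to $w$ in the same way. Take a group of $k^2$ consecutive times $t_i\le T$, and divide it into $k$ blocks of $k$ times. By \eqref{eq:marginal} and \eqref{eq:thinbound}, the event that $\gamma_v$ is thin throughout some block has $\Q_T$-mass at most $Ck^2\rho^k$.

Off this event, select from each block the first time at which $\gamma_v$ is not thin. The selection is determined by $K^T$ and $v$, and the quantity counted in \eqref{eq:thinbound} is increasing in the labelled configuration. By the Markov property, the event that $\gamma_w$ is thin at all $k$ selected times therefore has mass at most $Ck\rho^k$. Fix $k$ so that $C(k^2+k)\rho^k\le q/4$. Outside an event of mass $q/4$, the group then contains a time at which neither path is thin.

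\emph{Step 3: if a path is not thin, its starting point is heavy.} Take $L=4$, fix $t\le T$, and write $r=r(t)$. If $z\in\gamma_v^t$ and $0$ is light at time $t$, then
\[
\{z\in K^t\text{ and $0$ is light at time }t\}\circ\{z\conn v\text{ at time }T\}
\]
occurs. Indeed, the first event is witnessed by the part of $\gamma_v$ before $z$ together with the closed edges touching $K^t$ in the layer up to time $t$. The second is witnessed by the rest of $\gamma_v$. By \eqref{eq:marginal}, Markov's inequality and Reimer's inequality,
\[
\Q_T(\gamma_v\text{ is not thin and $0$ is light at time }t)\le\frac{1}{\delta e^t}\sum_x\mu_t(x)\,\E\bigl[|K^t\cap B_{2r}(x)|;\ 0\text{ light}\bigr].
\]
By translation invariance, the last expectation is the expected number of light vertices in $K^t\cap B_{2r}(-x)$. If there is such a vertex $z$, then all the others lie in $K^t\cap B_{4r}(z)$, so there are at most $\min\{|K^t|,\eta e^{2t}\}$ of them. By \eqref{MF}, the right side is thus at most $A\sqrt\eta/\delta$. The same bound holds for $\gamma_w$ and $y$.

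Choose $\eta$ so that $2k^2A\sqrt\eta/\delta\le q/4$. By Steps 2 and 3, the sum of $\Q_T(\mathscr H_{t_i})$ over each group of $k^2$ times is at least $q/2$ for all large $T\in\mathscr T$. Taking many groups contradicts Lemma~\ref{lem:gluing}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noMF}]
First let $\lambda>0$ be small. We bound $\Delta(N)$ using the Markov property. Take a configuration independent of $K$, and for each vertex counted by $N$ in it choose a path $\gamma$ satisfying \eqref{eq:N}. Translate this configuration by $x$. The vertex is still counted after $K$ is deleted unless $K$ meets $x+\gamma$, and
\[
\sum_x\nu(x)\,\E\bigl[|K|;K\cap(x+\gamma)\ne\emptyset\bigr]\le\sum_{z\in\gamma}\sum_x\nu(x)\tau_2(x+z)\le\|\nu\|_\infty\chi_2\,\delta e^t.
\]
Hence $\Delta(N)\le e^{-t}\|\nu\|_\infty\chi\chi_2\delta\le C_\lambda\delta$, by \eqref{eq:tree} and \eqref{eq:bounded}. For any $a$ with $1/2<a<(1+\lambda\|\cJ_\infty\|_1)^{-1}$, Lemmas~\ref{lem:growth} and \ref{lem:thin} now give
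\[
\dot u\ge(2a-1)u-a^2-2C_\lambda\delta-o(1).
\]
Since $u$ is bounded and $\delta$ is arbitrary, this forces $\limsup u\le a^2/(2a-1)$. Thus $\limsup u\le1+O(\lambda)$ on the $\lambda$-curve. Because $-\partial_b(1/\chi)\le\|\cJ_\infty\|_1$, the same bound holds at $b=1$. Letting $\lambda\downarrow0$ and using \eqref{eq:lower}, we conclude that $u(1,t)\to1$.

Now take $\lambda=0$. Decomposing paths at their last exit from $K^t$ and using \eqref{eq:lower} gives $\E[|K^T|\mid K^t]\le|K^t|(1+e^{-t}\chi(T))\le2e^{-t}\chi(T)|K^t|$. By \eqref{eq:marginal}, \eqref{MF} and Lemma~\ref{lem:displacement},
\[
\Q_T(0\text{ is light at time }t)\le2e^{-t}\,\E\bigl[\min\{|K^t|,\eta e^{2t}\}+|K^t\setminus B_{Lr(t)}|\bigr]\le2A\sqrt\eta+O(L^{-2}),
\]
and likewise for $y$. For $\eta$ small and $L$ large we get $\Q_T(\mathscr H_t)\ge q/2$ for all large $t$ and all $T\ge t$ in $\mathscr T$. This contradicts Lemma~\ref{lem:gluing}.
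\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trivial}]
Proposition~\ref{prop:noMF} and Lemma~\ref{lem:notMF} show that $V\to0$ as $(b,t)\to(1,\infty)$. The other two claims follow from Lemmas~\ref{lem:barrier} and \ref{lem:displacement}.
\end{proof}

\section{Logarithmic corrections to scaling}\label{sec:log}

From now on $b=1$. In this section we find the rate at which $V$ tends to zero.

\begin{prop}\label{prop:V}
We have $V^{-2}\sim12I(\alpha/\beta_c)^3\,t$ as $t\to\infty$.
\end{prop}

Theorem~\ref{thm:moments} follows at once from Propositions~\ref{prop:trivial} and \ref{prop:V} and \eqref{eq:time}. Define
\[
\sD_{p,q}(y)=\chi_p\chi_q-\E\bigl[|K|^p|K_y|^q;0\nconn y\bigr]\qquad\text{and}\qquad\sD_p=\sD_{p,1}.
\]
These functions are even in $y$ and symmetric in $(p,q)$, and \eqref{eq:pair} gives $0\le\sD_{p,q}\le\tau_{p+q+1}$. By Russo's formula,
\begin{equation}\label{eq:chip}
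\dot\chi_p=e^{-t}\sum_{l=1}^p\binom pl\Bigl(\chi_{p-l+1}\chi_l-\sum_y\nu(y)\sD_{p-l+1,l}(y)\Bigr).
\end{equation}
In the derivative of $V=\chi_2/\chi^3$ the leading terms cancel, leaving the exact identity
\begin{equation}\label{eq:Vflow}
\frac{\dot V}{V}=-3e^{-t}\sum_y\nu(y)\left(\frac{\sD_2(y)}{\chi_2}-\frac{\sD_1(y)}{\chi}\right).
\end{equation}
Our task is therefore to find $\sD_1$ and $\sD_2$ to leading order.

\subsection{First-order estimates}

Put $\zeta=Ve^{2t}$, which is the size of a typical large cluster, and $\sigma_p=e^t\zeta^{p-1}$. We will often use the identities $e^{-t}\sigma_p\sigma_q=\sigma_{p+q-1}$ and $e^{-4t}\zeta^2=V^2$.

\begin{lemma}\label{lem:first}
We have $\dot V=o(V)$. Moreover, $\chi_p\preceq\sigma_p$ and $\sum_x|x|\tau_p(x)\preceq r\sigma_p$ for every $p\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Vflow} and \eqref{eq:tree}, $|\dot V/V|\preceq e^{-4t}(\chi_4/\chi_2+\chi_3/\chi)\preceq V=o(1)$. Consequently $\dot\sigma_p=(2p-1+o(1))\sigma_p$. We have $\chi_p\sim\sigma_p$ for $p=1,2$. For $p\ge3$, induction and \eqref{eq:chip} give $\dot\chi_p\le(p+1+o(1))\chi_p+O(\sigma_p)$, so $\chi_p/\sigma_p$ is bounded because $p+1<2p-1$. Finally, $\sum_x|x|\tau_p(x)\le(\chi_{2p-1}\sum_x|x|^2\tau(x))^{1/2}$ by Cauchy--Schwarz, and Proposition~\ref{prop:trivial} applies.
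\end{proof}

\textbf{For the rest of this section, products and powers of functions on $\Z^d$ written without arguments are convolutions.} For example, $\nu\tau^2$ means $\nu*\tau*\tau$.

By Russo's formula, $\dot\tau_p(x)$ is $e^{-t}$ times the sum over $z$ and $w$ of
\[
\nu(w-z)\,\E\Bigl[(|K|+|K_w|)^{p-1}\one(x\in K\cup K_w)-|K|^{p-1}\one(x\in K);\ z\in K,\ w\notin K\Bigr].
\]
Expand this into products of an increasing function of $K$ and an increasing function of $K_w$, and factorise each expectation using \eqref{eq:pair}. Summed over $x$, the error is $O(e^{-t}\|\nu\|_\infty\chi_{p+2})=O(V^2\sigma_p)$. With errors measured in $\ell^1$, we obtain
\begin{align}
\dot\tau&=e^{-t}\nu\tau^2+o(\sigma_1),\label{eq:tau1}\\
\dot\tau_2&=e^{-t}(\chi+2\nu\tau)\tau_2+o(\sigma_2),\label{eq:tau2}\\
\dot\tau_3&=e^{-t}\bigl[(2\chi+2\nu\tau)\tau_3+\chi_2\tau_2+2\nu\tau_2^2\bigr]+o(\sigma_3).\label{eq:tau3}
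\end{align}
Summing \eqref{eq:tau1} over $\Z^d$ gives $\dot\chi=e^{-t}\chi^2+o(\sigma_1)$.

\begin{lemma}\label{lem:kappa}
The image of $\tau/\chi$ under $x\mapsto x/r$ converges weakly to $\kappa$. The measures $\kappa^{*3}$ and $\kappa^{*4}$ are absolutely continuous, and $I=\kappa^{*4}(B)>0$.
\end{lemma}

\begin{proof}
Fix $\xi\in\R^d$ and a large $S$, and let $T\to\infty$. Put $k=\xi/r(T)$ and, for $T-S\le t\le T$, put $f(t)=e^T(1/\hat\tau(k)-1/\chi)$, where the hat denotes the Fourier transform. Proposition~\ref{prop:trivial} gives $0\le1-\hat\tau(k)/\chi\preceq|k|^2r(t)^2$, so that
\[
0\le f(T-S)\preceq|\xi|^2e^{-(2/\alpha-1)S},
\]
which is small when $S$ is large. As long as $f\le\psi(\xi)+1$, the ratio $\hat\tau(k)/\chi$ stays bounded below, and \eqref{eq:tau1} gives $\dot f=e^{T-t}(1-\hat\nu_t(k))+o(1)$. The integral of this non-negative leading term over $[T-S,T]$ converges to
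\[
\int_0^Se^s\Bigl(1-\int_B\cos(e^{-s/\alpha}\xi\cdot x)\,dx\Bigr)ds,
\]
which increases to $\psi(\xi)$ as $S\to\infty$. Hence $f$ does stay below $\psi(\xi)+1$, and $f(T)\to\psi(\xi)$. Thus $\hat\tau(\xi/r)/\chi\to1/(1+\psi(\xi))$, and L\'evy's continuity theorem gives the first claim.

By \eqref{eq:psi} and the Riemann--Lebesgue lemma, $\psi(\xi)\succeq|\xi|^\alpha$ for large $\xi$. Since $d=3\alpha$, we have $(1+\psi)^{-3}\in L^2$ and $(1+\psi)^{-4}\in L^1$. So both measures have densities, and that of $\kappa^{*4}$ is continuous and positive at the origin.
\end{proof}

\subsection{Concentration and triple interactions}

The derivative of $\sD_p$ involves three distinct clusters. The following inequality, which holds on any weighted graph where the cluster sizes have finite moments, will reduce it to pair interactions.

\begin{lemma}[Concentration]\label{lem:concentration}
Let $\phi\ge0$ be finitely supported and let $X=\sum_x\phi(x)|K_x|^p$. Write $X(C)=|C|^p\sum_{x\in C}\phi(x)$ for the contribution of a cluster $C$, and put $w_j=\E\sum_CX(C)^j$. Then
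\[
\Var X\le w_2\qquad\text{and}\qquad\E(X-\E X)^4\le3w_2^2+w_4.
\]
\end{lemma}

\begin{proof}
Let $Z$ be an independent copy of $X-\E X$. By the Markov property, given $K_x$ the sum $X-X(K_x)$ is stochastically dominated by the unconditioned $X$. For odd $k$ the function $s\mapsto s^k$ is increasing, so
\[
\E\bigl[X(X-\E X)^k\bigr]\le\sum_x\phi(x)\,\E\bigl[|K_x|^p(Z+X(K_x))^k\bigr]=\E\sum_CX(C)\,(Z+X(C))^k.
\]
Subtracting $\E X\,\E Z^k$ gives $\E Z^{k+1}\le\E\sum_CX(C)\bigl((Z+X(C))^k-Z^k\bigr)$. Take $k=1$ and then $k=3$, and use $\E Z=0$.
\end{proof}

We measure errors after smoothing on scale $r$. Given a compactly supported Lipschitz function $\varphi:\R^d\to[0,1]$, define the seminorm
\[
\|f\|_T=\sup_{x\in\R^d}\Bigl|\sum_y\varphi\Bigl(\frac{y-x}{r(T)}\Bigr)f(y)\Bigr|.
\]
It satisfies $\|f\|_T\le\|f\|_1$ and $\|f*g\|_T\le\|f\|_T\|g\|_1$. For a function $f=f_t$ depending on time, write $f=o_*(\sigma_p)$ if
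\[
\sup_{T-S\le t\le T}\|f_t\|_T=o(\sigma_p(T))\qquad\text{as }T\to\infty
\]
for every $\varphi$ and $S$. This holds in particular if $\|f\|_1=o(\sigma_p)$. For $i\ge0$ and $p,q\ge1$ let
\[
R_{i,p,q}(y)=\sum_{z,w}\nu(w-z)\,\E\Bigl[|K|^i|K_w|^p\bigl(\chi_q-|K_y|^q\one(y\notin K\cup K_w)\bigr);\ z\in K,\ w\notin K\Bigr].
\]

\begin{lemma}[Triple interactions]\label{lem:triple}
We have
\[
e^{-t}R_{i,p,q}=e^{-t}\bigl(\chi_p\sD_{i+1,q}+\nu\tau_{i+1}\sD_{p,q}\bigr)+o_*(\sigma_{i+p+q+1}).
\]
\end{lemma}

\begin{proof}
Fix $\varphi$ and $S$, on which constants may depend, and let $T-S\le t\le T$. Consider a finitely supported $\phi\ge0$ with $\|\phi\|_1\preceq1$ and $\|\phi\|_\infty\preceq e^{-3t}$, and let $X=\sigma_p^{-1}\sum_x\phi(x)|K_x|^p$. For a finite set $W$, let $X^W\le X$ be the same sum computed after deleting $W$, and put $\ell_X(W)=\E X-\E X^W$. We claim that
\begin{equation}\label{eq:three}
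\|X^W-\E X^W\|_{L^4}\preceq V,\qquad\ell_X(W)\preceq\sqrt{V|W|/\zeta},\qquad\E\bigl[|K|^j\ell_X(K)\bigr]\preceq V^2\sigma_j\quad(j\ge1).
\end{equation}
The first bound follows from Lemma~\ref{lem:concentration} on $\Z^d\setminus W$, since for the normalised sum
\[
w_j\le\sigma_p^{-j}\|\phi\|_1\|\phi\|_\infty^{j-1}\chi_{p+(p+1)(j-1)}\preceq V^{2(j-1)}.
\]
For the second, the BK inequality gives $\E|K_x\setminus K_x^W|\le\chi\sum_{v\in W}\tau(v-x)$, and hence $\sum_x\phi(x)\E|K_x\setminus K_x^W|\preceq e^{-t}|W|$. Also $|K_x|^p-|K_x^W|^p\le p|K_x|^{p-1/2}|K_x\setminus K_x^W|^{1/2}$. By Cauchy--Schwarz,
\[
\ell_X(W)\preceq\sigma_p^{-1}\sqrt{\chi_{2p-1}e^{-t}|W|}\preceq e^{-t}\sqrt{|W|}=\sqrt{V|W|/\zeta}.
\]
For the third, the Markov property shows that the left side equals $\sigma_p^{-1}\sum_x\phi(x)\sD_{j,p}(x)$, which is at most $\sigma_p^{-1}\|\phi\|_\infty\chi_{j+p+1}\preceq V^2\sigma_j$.

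Now fix $x\in\R^d$ and put $\phi'(y)=e^{-3t}\varphi((y-x)/r(T))$. For $z\in\Z^d$ let
\[
X=X_z=\sigma_p^{-1}\sum_w\nu(w-z)|K_w|^p,\qquad Y=\sigma_q^{-1}\sum_y\phi'(y)|K_y|^q,\qquad P=\sum_CX(C)Y(C),
\]
so that $XY-P$ is the part of $XY$ coming from pairs of distinct clusters. Conditioning on $K$ gives
\[
\sum_y\phi'(y)R_{i,p,q}(y)=\sigma_p\sigma_q\,\E\Bigl[|K|^i\sum_{z\in K}G_z(K)\Bigr],\qquad G_z(W):=\E X^W\,\E Y-\E\bigl[X^WY^W-P^W\bigr].
\]
We can rearrange this definition as $G_z(W)=\ell_Y(W)\,\E X+[\E P-\Cov(X,Y)]+\mathcal E_z(W)$, where
\[
\mathcal E_z(W)=-\ell_X(W)\ell_Y(W)-\E[P-P^W]+\Cov(X,Y-Y^W)+\Cov(X-X^W,Y^W).
\]
Note that $\sigma_p\sigma_q[\E P-\Cov(X,Y)]=\sum_{w,y}\nu(w-z)\phi'(y)\sD_{p,q}(y-w)$. The first two terms of $G_z$ thus contribute exactly the sums of $\phi'$ against $\chi_p\sD_{i+1,q}$ and $\nu\tau_{i+1}\sD_{p,q}$.

It remains to bound $\mathcal E_z(W)$. We have $\ell_X\ell_Y\preceq\sqrt{V|W|/\zeta}\,\ell_Y$ by \eqref{eq:three}. Next,
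\[
0\le P-P^W\le\frac{\|\phi'\|_\infty}{\sigma_p\sigma_q}\sum_w\nu(w-z)\bigl(|K_w|^{p+q+1}-|K_w^W|^{p+q+1}\bigr),
\]
so the second bound of \eqref{eq:three}, with exponent $p+q+1$, gives $\E[P-P^W]\preceq V^2\sqrt{V|W|/\zeta}$. Finally, since $Y-Y^W\geq 0$, its centred version has $L^1$ norm at most $2\ell_Y$. Its $L^4$ norm is $O(V)$ by \eqref{eq:three}, so its $L^2$ norm is $O(\ell_Y^{1/3}V^{2/3})$ by interpolation. Therefore
\[
|\Cov(X,Y-Y^W)|\preceq V^{5/3}\ell_Y^{1/3}\le V^{1/3}(V^2+\ell_Y),
\]
and the last covariance obeys the same bound with $\ell_X$ in place of $\ell_Y$. Since $V\le1$, we have shown that
\[
|\mathcal E_z(W)|\preceq V^{1/3}\bigl(1+|W|/\zeta\bigr)\bigl(V^2+\ell_{X_z}(W)+\ell_Y(W)\bigr).
\]
By translation invariance, $\E[|K|^j\sum_{z\in K}\ell_{X_z}(K)]=\E[|K|^{j+1}\ell_{X_0}(K)]$. The third bound of \eqref{eq:three} now gives $\E[|K|^i\sum_{z\in K}|\mathcal E_z(K)|]\preceq V^{7/3}\sigma_{i+1}$. The error in the lemma therefore has seminorm
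\[
O\bigl(e^{-t}e^{3t}\sigma_p\sigma_qV^{7/3}\sigma_{i+1}\bigr)=O\bigl(V^{1/3}\sigma_{i+p+q+1}\bigr).\qedhere
\]
\end{proof}

\subsection{Correction asymptotics}

A new edge changes $|K|^p|K_y|\one(0\nconn y)$ by attaching a third cluster to $K$, by attaching one to $K_y$, or by joining $K$ to $K_y$. Subtracting the resulting derivative from that of $\chi_p\chi$, we find that
\[
e^t\dot\sD_p(y)=\sum_{l=1}^p\binom plR_{p-l,l,1}(y)+R_{0,1,p}(-y)+\sum_{z,w}\nu(w-z)\,\E\bigl[|K|^p|K_y|;\ z\in K,\ w\in K_y,\ 0\nconn y\bigr].
\]
By \eqref{eq:pair}, the last term differs from $\nu\tau_{p+1}\tau_2$ in $\ell^1$ by at most $\|\nu\|_\infty\chi_{p+4}\preceq e^tV^2\sigma_{p+2}$. The functions $R_{i,p,q}$ are even, so Lemma~\ref{lem:triple} yields
\begin{align}
\dot\sD_1&=e^{-t}\bigl[(2\chi+2\nu\tau)\sD_1+\nu\tau_2^2\bigr]+o_*(\sigma_3),\label{eq:D1}\\
\dot\sD_2&=e^{-t}\bigl[(3\chi+2\nu\tau)\sD_2+(\chi_2+2\nu\tau_2)\sD_1+\nu\tau_2\tau_3\bigr]+o_*(\sigma_4).\label{eq:D2}
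\end{align}
The system \eqref{eq:tau2}, \eqref{eq:tau3}, \eqref{eq:D1}, \eqref{eq:D2} is triangular, and each equation is linear in its own unknown.

\begin{lemma}\label{lem:solution}
We have
\begin{align*}
\tau_2&=V\chi\tau^2+o_*(\sigma_2),&\tau_3&=V^2(\chi^3\tau^2+2\chi^2\tau^3)+o_*(\sigma_3),\\
\sD_1&=V^2\chi^2\tau^3+o_*(\sigma_3),&\sD_2&=V^3(\chi^4\tau^3+2\chi^3\tau^4)+o_*(\sigma_4).
\end{align*}
\end{lemma}

\begin{proof}
We first check that these expressions solve the system. By \eqref{eq:tau1} and $\dot V=o(V)$, the derivative of $V^k\chi^i\tau^j$ is $e^{-t}(i\chi+j\nu\tau)V^k\chi^i\tau^j$, up to a relative error $o(1)$ in $\ell^1$. Differentiate the four expressions by this rule, and subtract from each the term of its equation that contains its own unknown. What remains is $e^{-t}$ times
\[
0,\qquad V^2(\chi^4\tau^2+2\chi^2\nu\tau^4),\qquad V^2\chi^2\nu\tau^4,\qquad V^3(\chi^5\tau^3+\chi^4\nu\tau^4+4\chi^3\nu\tau^5)
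\]
respectively. These are the other terms of the four equations, evaluated at the proposed solution with $\chi_2=V\chi^3$.

Now treat the unknowns in the order $\tau_2,\tau_3,\sD_1,\sD_2$, for which $p=2,3,3,4$ respectively. Let $E$ be the difference between the unknown and its proposed expression. Using the cases already proved, we have
\[
\dot E=e^{-t}\bigl((c-2)\chi+2\nu\tau\bigr)E+o_*(\sigma_p),\qquad\text{where }c=3,4,4,5\text{ respectively}.
\]
Since $e^{-t}\chi\to1$, Gr\"onwall's inequality gives, for each fixed $S$,
\begin{equation}\label{eq:gronwall}
\limsup_{T\to\infty}\ \sup_{T-S\le t\le T}\frac{\|E_t\|_T}{\sigma_p(T)}\le e^{cS}\limsup_{T\to\infty}\frac{\|E_{T-S}\|_T}{\sigma_p(T)}.
\end{equation}
The left side increases with $S$, so it suffices to show that the right side tends to zero as $S\to\infty$. We have $\|E\|_1\preceq\sigma_p$ and $\sigma_p(T-S)/\sigma_p(T)\to e^{-(2p-1)S}$. This settles the last three cases, in which $2p-1>c$.

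For $\tau_2$ we have $2p-1=c=3$, but here $\sum_xE(x)=\chi_2-V\chi^3=0$. Since $\varphi$ is Lipschitz, Lemma~\ref{lem:first} gives
\[
\|E_{T-S}\|_T\le\frac{C_\varphi}{r(T)}\sum_x|x|\,|E_{T-S}(x)|\preceq C_\varphi\frac{r(T-S)}{r(T)}\,\sigma_2(T-S).
\]
The right side of \eqref{eq:gronwall} is therefore $O(C_\varphi e^{-S/\alpha})$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
By Lemmas~\ref{lem:kappa} and \ref{lem:solution}, the images of the non-negative measures $\sD_1/\sigma_3$ and $\sD_2/\sigma_4$ under $y\mapsto y/r$ converge vaguely to $\kappa^{*3}$ and $\kappa^{*3}+2\kappa^{*4}$. These limits are absolutely continuous, so the masses of $B\setminus\{0\}$ converge too. Since $\sigma_3/\chi\sim\sigma_4/\chi_2\sim V^2e^{4t}$, the identity \eqref{eq:Vflow} and \eqref{eq:time} give
\[
\frac{\dot V}{V}=-3e^{-t}\|\nu\|_\infty V^2e^{4t}\bigl(2I+o(1)\bigr)=-\bigl(6I+o(1)\bigr)\Bigl(\frac{\alpha}{\beta_c}\Bigr)^3V^2.
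\]
The derivative of $V^{-2}$ thus converges to $12I(\alpha/\beta_c)^3$.
\end{proof}

\section{The tail of the volume}\label{sec:tail}

It remains to remove the cut-off. For $h>0$ let $M_t(h)=\E[1-e^{-h|K|}]$ at time $t$, and let $M(h)=M_\infty(h)$ be the same quantity under $\P_{\beta_c}$. The next lemma expresses $M$ in terms of $M_T$.

\begin{lemma}\label{lem:burgers}
For all $h>0$ and large $T$ we have $0\le M_T\bigl(h+e^{-T}M(h)\bigr)-M(h)\preceq e^{-3T}/h$.
\end{lemma}

\begin{proof}
Put $g(K)=1-e^{-h|K|}$. By Russo's formula and the Markov property,
\[
\partial_tM_t=e^{-t}\sum_y\nu(y)\,\E\bigl[|K|e^{-h|K|}g(K_y);0\nconn y\bigr]=e^{-t}M_t\,\partial_hM_t-\mathcal R_t(h),
\]
where
\[
\mathcal R_t(h)=e^{-t}\sum_y\nu(y)\,\E\Bigl[|K|e^{-h|K|}\Bigl(M_t-\one(y\notin K)\,\E[g(K_y)\mid K]\Bigr)\Bigr].
\]
The inner bracket is non-negative, and $|K|e^{-h|K|}\le g(K)/h$. Applying \eqref{eq:pair} to the increasing function $g\le1$ gives $0\le\mathcal R_t(h)\le e^{-t}\|\nu\|_\infty\chi/h\preceq e^{-3t}/h$.

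Now fix $h$, and put $h_t=h+e^{-t}M(h)$ and $f(t)=M_t(h_t)-M(h)$. Then $f(t)\to0$ as $t\to\infty$, and
\[
\dot f=a(t)f-\mathcal R_t(h_t),\qquad\text{where }a(t)=e^{-t}\partial_hM_t(h_t)\ge0.
\]
Hence $f(T)=\int_T^\infty\mathcal R_t(h_t)\exp(-\int_T^ta)\,dt$, and the claim follows since $h_t\ge h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\delta>0$. For small $h$ choose $T$ such that $h\zeta=\delta^2/2$, where $\zeta$ and $V$ are evaluated at time $T$. By Proposition~\ref{prop:V} this is possible, and $T\sim\frac12\log(1/h)$ as $h\downarrow0$. Define the concave function
\[
H(z)=\zeta e^{-T}M_T\bigl(h+z/\zeta\bigr)-z,\qquad z\ge0.
\]
At the point $z_*=\zeta e^{-T}M(h)$, Lemma~\ref{lem:burgers} gives $H(z_*)=O(V^2/\delta^2)=o(1)$. On the other hand, $M_T(s)=\chi s-\frac12\chi_2s^2+O(\chi_3s^3)$, where $\chi\sim e^T$, $\chi_2\sim e^T\zeta$ and $\chi_3\preceq e^T\zeta^2$. Therefore
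\[
H(z)=\tfrac12(\delta^2-z^2)+O(\delta^3)+o(1)\qquad\text{for }0\le z\le2\delta.
\]
In particular $H(0)>0$ and $H(2\delta)\le-\delta^2$ for small $h$, so $H\le-\delta^2$ on $[2\delta,\infty)$ by concavity. It follows that $z_*\le2\delta$, and then that $z_*^2/\delta^2=1+O(\delta)+o(1)$. Since $z_*^2=V\zeta M(h)^2$ and $\delta^2=2h\zeta$, this says that
\[
\frac{VM(h)^2}{2h}=1+O(\delta)+o(1).
\]
Inserting Proposition~\ref{prop:V} and letting $\delta\downarrow0$, we obtain
\[
\int_0^\infty e^{-hx}\,\P_{\beta_c}(|K|\ge x)\,dx=\frac{M(h)}h\sim\sqrt{\frac2h}\left(\frac{6I\alpha^3}{\beta_c^3}\log\frac1h\right)^{1/4}\qquad\text{as }h\downarrow0.
\]
Karamata's theorem \cite[Section XIII.5]{Feller} states that if $G$ is monotone, $L$ is slowly varying, and $\int_0^\infty e^{-hx}G(x)\,dx\sim h^{-1/2}L(1/h)$ as $h\downarrow0$, then $G(x)\sim L(x)/\sqrt{\pi x}$ as $x\to\infty$. This completes the proof.
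\end{proof}

\end{document}
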